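# Proof of reentrant Wigner-Dyson statistics in laser-driven 1-D crystals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the quasienergy statistics of the $N$ lowest bands of a one-dimensional superlattice in a monochromatic laser field, in a limit of low frequency and narrow gaps. The Hamiltonian has no disorder, the basis is not truncated, and only the Bloch momentum is sampled. We prove that, as the field amplitude alone is increased, the joint distribution of the levels is first Poissonian, then that of the circular orthogonal ensemble (COE), and then Poissonian again. The COE is reached through sharp steps at explicit fields. Between the steps the spectrum is a superposition of independent COE sequences.

---

Regular and chaotic quantum systems are usually told apart by their level statistics. The former are expected to have uncorrelated levels [1], while the latter are expected to follow random matrix theory (RMT) [2,3]. The numerical evidence for this rule is extensive, but proofs are scarce. Rigorous results for driven systems and unitary models, such as the form factor of dual-unitary chains and of Hamiltonians built from them [4], or the statistics of five-diagonal unitary matrices [5], rely on averages over many random couplings.

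Brandi, Koiller, and Mucciolo [6] proposed that a 1-D crystal in a laser field passes from Poisson to Wigner-Dyson statistics and back as the intensity grows. Their evidence came from diagonalizing a truncated Bloch-Floquet matrix at a sample of Bloch momenta. A later study with de Aguiar [7] confirmed the first two regimes in larger bases. It did not report the third, and it found the classical motion to be predominantly chaotic at very strong fields. The third regime is in fact hard to test in a fixed finite basis, where the off-diagonal elements are Bessel functions that vanish at infinite intensity. To our knowledge, neither transition has been derived from the Schrödinger equation.

In this work we prove that the whole sequence occurs for an explicit family of crystals. We obtain the joint distribution of all the levels, and we locate the onset of Wigner-Dyson statistics. Our approach starts from the picture of repeated Zener transitions developed for rings in a constant electric field [8]. The resulting unitary networks have been analyzed rigorously as models in their own right, with prescribed phases [9]. Here we derive such a network from the laser-driven crystal and show that its phases become independent when the Bloch momentum alone is sampled.

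We set $\hbar=e=m=1$ and take the lattice period to be $2\pi$. With $\tau=\omega t$, the periodic part of a wave function of Bloch momentum $k$ obeys

$$
i\omega\,\partial_\tau\psi=H(k+b\cos\tau)\,\psi,\qquad H(\kappa)=\tfrac12(\hat p+\kappa)^2+V(z). \tag{1}
$$

This is the time-dependent form of the model of Ref. [6], whose intensity parameter is $x=b/\omega$. We consider the potentials

$$
V(z)=-2\sigma\cos Lz+\sqrt{g\omega}\;W(z),\qquad W(z)=-2\sum_{j=1}^{N}W_j\cos jz, \tag{2}
$$

with $\sigma,g,W_j>0$ and integers $L>N\ge2$. The first term is a host lattice with $L$ atoms per cell, and the second is a weak superlattice modulation. The parameter $g$ measures the squared gaps in units of the photon energy. The amplitude $b$ does not enter $V$.

Quasienergies are defined modulo $\omega$, and infinitely many bands fold onto the same interval. We select the low-lying levels by their spectral weight. Let $U=\int e^{-i\theta}\,\mathcal E(d\theta)$ be the propagator over one period, starting at $\tau=\pi/2$, when the vector potential vanishes. Let $P$ project on the $N$ lowest bands of $H(k)$. We define

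$$
\mu(d\theta)={\rm tr}\,[P\,\mathcal E(d\theta)],\qquad \int e^{-ir\theta}\mu(d\theta)={\rm tr}\,(PU^r). \tag{3}
$$

This is the quasienergy spectrum seen by electrons in those bands, with $2\pi/\omega$ times the quasienergy as the variable $\theta$. We take $k$ uniformly distributed in the Brillouin zone, or in any fixed subinterval of it. There is no other randomness.

We compare the law of $\mu$ with that of $N$ sharp lines of unit weight. In the Poisson case the lines are independent and uniform on the circle. In the COE($N$) case they are the eigenphases of $y^Ty$, with $y$ Haar distributed in $U(N)$. Their joint density is proportional to $\prod_{n<n'}|e^{i\theta_n}-e^{i\theta_{n'}}|$, and for large $N$ their spacing distribution and $\Delta_3$ statistic are those of the Gaussian orthogonal ensemble [3]. Distances between laws refer to any fixed metric for weak convergence. This convergence is equivalent to joint convergence in distribution of the traces in Eq. (3).

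Our results involve the threshold amplitudes

$$
b_j=\gamma_j\,\frac{g}{\ln g},\qquad \gamma_j=\frac{2\pi W_j^2}{j}. \tag{4}
$$

Fix $N$, $\sigma$, and the $W_j$, with $\gamma_N>\gamma_j$ for all $j<N$. Fix also a margin $0<\delta<1$ and a tolerance $\eta>0$. We shall prove that there is a constant $K$ such that, for all $g\ge K$, $L\ge K$, and $\omega<\omega_0(g,L)$, the following two statements hold.

**(A)** *Let $1\le b\le(1-\delta)b_N$, with $|b/b_j-1|\ge\delta$ for all $j$. Cut the sequence of bands $1,\dots,N$ between $j$ and $j+1$ whenever $b<b_j$, and let $N_1,N_2,\dots$ be the sizes of the pieces. The law of $\mu$ is then within $\eta$ of the superposition of independent* COE($N_1$), COE($N_2$), $\dots$ *spectra.*

**(B)** *For $Kg\le b\le L/2-N$, the law of $\mu$ is within $\eta$ of the Poisson law.*

A COE(1) spectrum is a single uniform phase. Thus, taking $L$ large, one and the same crystal at one and the same frequency shows

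$$
\begin{array}{ll}
\text{Poisson statistics for} & 1\le b\le(1-\delta)\min_j b_j,\\[2pt]
\text{COE}(N)\text{ statistics for} & (1+\delta)\max_{j<N}b_j\le b\le(1-\delta)b_N,\\[2pt]
\text{Poisson statistics for} & Kg\le b\le L/2-N.
\end{array} \tag{5}
$$

The second range can be made as wide as desired by increasing $W_N$, and the third by increasing $L$. As an example, take a truncated Kronig-Penney modulation with a reinforced last harmonic, $W_1=\dots=W_{N-1}=1$ and $W_N^2>N$. The gaps then break down from the top. For $b_j<b<b_{j-1}$, bands $j,\dots,N$ form one COE and the lower bands remain Poissonian. This is an exact realization of Berry-Robnik statistics [10].

We begin the derivation with the host Hamiltonian $H_0(\kappa)$, obtained by setting $g=0$. It conserves the plane-wave index $l$ modulo $L$. In each sector it is a tridiagonal matrix with diagonal entries $(q+Ln)^2/2$, where $q=\kappa+l$ and $n\in\mathbb Z$, and off-diagonal entries $-\sigma$. Its lowest eigenvalue $E(q)$ is simple, and the normalized eigenvector has positive components $f_n(q)$. By the theory of Hill's equation [11], $E$ is real analytic, even, and $L$-periodic, $E'>0$ on $(0,L/2)$, and a gap separates this band from the higher ones.

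The $L$ lowest eigenvalues $\varepsilon_n^0(\kappa)$ of $H_0(\kappa)$ are therefore the numbers $E(\kappa+l)$, with band $n$ corresponding to $(n-1)/2\le|q|\le n/2$. They are distinct unless $2\kappa$ is an integer. At such a point, bands $j$ and $j+1$ cross at $q=\pm j/2$, with slopes $\pm E'(j/2)$, for every $j<L$ having the parity of $2\kappa$. Different pairs cross at different energies. The matrix element of $W$ between the two crossing states is $-w_j$, where

$$
w_j=\sum_{n,n'}f_n(j/2)\,f_{n'}(-j/2)\,W_{|j+L(n-n')|}
$$

and $W_i=0$ unless $1\le i\le N$. We put $\Gamma_j=\pi w_j^2/E'(j/2)$. For fixed $q$ and large $L$, the eigenvalue equation gives $f_n=O(L^{-2}n^{-2})$ for $n\neq0$, and hence $E'(q)=\sum_n f_n^2\,(q+Ln)\to q$. It follows that

$$
\Gamma_j>0\ \text{ and }\ \lim_{L\to\infty}\Gamma_j=\gamma_j\quad(j\le N),\qquad\quad \Gamma_j=0\quad(N<j<L-N). \tag{6}
$$

During the half period $0<\tau<\pi$, the momentum $\kappa$ passes through the multiples of $1/2$ in $(k-b,k+b)$. We call them $\kappa_1>\dots>\kappa_M$, and we let $m_0$ be the number of them that exceed $k$. They are reached at times $\tau_m$, with speeds $v_m=[b^2-(\kappa_m-k)^2]^{1/2}$. We also set $\tau_0=0$ and $\tau_{M+1}=\pi$. Let $S_m$ be the $L\times L$ matrix that acts on each pair $(j,j+1)$ crossing at $\kappa_m$ as

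$$
\begin{pmatrix}\sqrt{1-p_{mj}}&-\sqrt{p_{mj}}\\ \sqrt{p_{mj}}&\sqrt{1-p_{mj}}\end{pmatrix},\qquad p_{mj}=e^{-g\Gamma_j/v_m}, \tag{7}
$$

and as the identity on the remaining bands. Define the network

$$
y_1=DS_{m_0}D\cdots DS_1D,\qquad y_2=DS_MD\cdots DS_{m_0+1}D,\qquad u=y_1y_1^Ty_2^Ty_2 . \tag{8}
$$

Each $D$ stands for a new diagonal matrix of independent uniform phases, independent of $k$. Let $P_N$ project on the first $N$ coordinates. The link between the crystal and the network is the following statement.

**(C)** *Fix $N$, $L$, $\sigma$, $g$, and the $W_j$. If $\omega\to0$ and $b\to b_0>0$, the traces ${\rm tr}(PU^r)$ converge jointly in distribution to the traces ${\rm tr}(P_Nu^r)$ of the network with amplitude $b_0$.*

To prove (C), fix $k_0$ such that $k_0$ and $k_0\pm b_0$ are not multiples of $1/2$. Write $k=k_0+\omega s$ with $0\le s\le\Lambda$. Around each crossing time $\tau_m$, computed at $k_0$, we cut out a window $|\tau-\tau_m|\le T\sqrt\omega$. We treat the windows and the intervals between them separately, following the adiabatic arguments of Ref. [12]. The limit $\omega\to0$ is taken first, and then $T,\Lambda\to\infty$. The constants $c,C$ do not depend on these three quantities.

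Consider first an interval between windows. Let $d(\tau)$ be the distance to the nearest crossing time, capped at 1. The host bands cross transversally and the perturbation is $O(\sqrt\omega)$. Hence, for large $T$, each of the $L$ lowest eigenvalues $\varepsilon_n$ of $H$ is at a distance at least $c\,d$ from the rest of the spectrum. Since $H$ is real in the plane-wave basis, the normalized eigenvector $\varphi_n$ can be chosen real, with positive overlap with the corresponding host eigenvector. Then $\dot\varphi_n\perp\varphi_n$.

Let $\mathcal R$ be the inverse of $H-\varepsilon_n$ on the complement of $\varphi_n$, and put $\chi=\mathcal R\dot\varphi_n=-\mathcal R^2\dot H\varphi_n$. The operators $\dot H$ and $\ddot H$ are of first order in $\hat p$, and $\|\mathcal R\|+\|\hat p\,\mathcal R\|\le C/d$. This gives $\|\chi\|\le C/d^2$ and $\|\dot\chi\|\le C/d^3$. With $\theta_n=\omega^{-1}\int\varepsilon_n\,d\tau$, direct substitution shows that

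$$
(i\omega\partial_\tau-H)\,e^{-i\theta_n}(\varphi_n+i\omega\chi)=-\omega^2e^{-i\theta_n}\dot\chi . \tag{9}
$$

By Duhamel's formula, $\varphi_n$ evolves into $e^{-i\theta_n}\varphi_n$ with an error at most $\omega\,(2\sup\|\chi\|+\int\|\dot\chi\|\,d\tau)\le C/T^2$.

The derivative $\varepsilon_n'=\langle\varphi_n,(\hat p+\kappa)\varphi_n\rangle$ is bounded and tends to $\varepsilon_n^{0\prime}$ away from the crossings. By dominated convergence, the phase accumulated on the $m$th interval is

$$
\theta_{mn}(s)=\theta_{mn}(0)+s\,a_{mn}+o(1),\qquad a_{mn}=\int_{\tau_m}^{\tau_{m+1}}\varepsilon_n^{0\prime}(k_0+b_0\cos\tau)\,d\tau , \tag{10}
$$

uniformly for $s\le\Lambda$.

Inside a window we set $\tau=\tau_m+\sqrt\omega\,t$. On smooth vectors,

$$
H=H_0(\kappa_m)+\sqrt\omega\,B(t)+O(\omega),\qquad B(t)=-v_mt\,(\hat p+\kappa_m)+\sqrt g\,W .
$$

The dependence on $s$ is contained in the remainder. Let $e$ be one of the $L$ lowest eigenvalues of $H_0(\kappa_m)$, and let $\Pi$ be its projection, of rank one or two. Let $\beta(t)$ solve $i\dot\beta=\Pi B\Pi\beta$ in the range of $\Pi$. Then

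$$
e^{-iet/\sqrt\omega}\left[\beta-\sqrt\omega\,(H_0-e)^{-1}(1-\Pi)B\beta\right] \tag{11}
$$

solves $i\partial_t\psi=\omega^{-1/2}H\psi$ up to $O(\sqrt\omega)$. By degenerate perturbation theory, the eigenvectors of $H$ at the ends of the window converge to those of $\Pi B(\pm T)\Pi$. In the band basis, the propagator across the window is therefore block diagonal and independent of $s$, up to $o(1)$.

For the pair $(j,j+1)$, the matrix $\Pi B\Pi$ has diagonal entries $\mp v_mE'(j/2)\,t$ and off-diagonal entries $-\sqrt g\,w_j$. The Landau-Zener formula [13] states that, for diagonal entries $\pm at$ and coupling $w$, the probability of changing adiabatic level between $-T$ and $T$ tends to $e^{-\pi w^2/a}$ as $T\to\infty$. Here this is $p_{mj}$. A $2\times2$ unitary matrix is determined by its moduli, up to diagonal phases on both sides. Each window thus contributes $S_m$, multiplied by diagonal phases independent of $s$, with an error that vanishes in our order of limits.

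We now assemble the full period. Let $Y_1$ and $Y_2$ be the propagators from $0$ to $\pi/2$ and from $\pi/2$ to $\pi$. The Hamiltonian is real symmetric and invariant under $\tau\to2\pi-\tau$. The second half period is therefore $(Y_2Y_1)^T$, and $U=Y_1Y_1^TY_2^TY_2$.

We have shown that $Y_1$ and $Y_2$ map the real bases $\{\varphi_n\}$ into one another by unitary matrices of the form (8), with deterministic phases and small errors. By unitarity and complex conjugation, their transposes do so by the transposed matrices.

The interval containing $\pi/2$ is shared between $y_1$ and $y_2$. The change $y_1\to Dy_1$, $y_2\to y_2D^{-1}$ merely conjugates $u$ by $D$, which commutes with $P_N$. Only the total phases on that interval enter the traces.

Consequently, up to the errors above, any bounded continuous function of finitely many traces is a fixed continuous function on a torus of dimension $L(M+1)$. It is evaluated along a line with direction $(a_{mn})$, whose starting point depends on $\omega$ and $T$. We show below that the $a_{mn}$ are rationally independent for almost every $k_0$. The Kronecker-Weyl theorem then says that the average over $0\le s\le\Lambda$ tends to the torus average, uniformly in the starting point. The same device is used for quantum graphs [14]. Finally, the average over $k$ differs by $O(\omega\Lambda)$ from the double average over $k_0$ and $s$. Dominated convergence in $k_0$ gives (C).

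The independence of the $a_{mn}$ rests on a property of the host band. In the expansion $E(q)=\sum_r\hat E_r\,e^{2\pi irq/L}$, we claim that

$$
(-1)^r\hat E_r>0\qquad\text{for all } r\ge1 . \tag{12}
$$

The behavior at large $r$ is known from the branch points of the band [15], but a short proof covers all $r$. The band satisfies $\Xi(E)=\cos(2\pi q/L)$, where $\Xi$ is half the Hill discriminant. This is an entire function of order $1/2$, with simple real zeros $\lambda_1<\lambda_2<\cdots$, and it is positive for $E<\lambda_1$ [11]. With $X=E-\lambda_1$, its Hadamard factorization reads

$$
X=(-\Xi)\,A\prod_{i\ge2}\Big(1-\frac{X}{\lambda_i-\lambda_1}\Big)^{-1},\qquad A>0 .
$$

The product has positive Taylor coefficients, so Lagrange inversion gives $X=\sum_{n\ge1}e_n(-\Xi)^n$ with all $e_n>0$. Since the first gap is open, $\Xi'\ne0$ on the closed band, and the inverse function is analytic for $0\le-\Xi\le1$. By Pringsheim's theorem, the radius of convergence exceeds 1. Expanding the powers of $-\cos(2\pi q/L)$ yields Eq. (12).

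Now drop the subscripts on $k_0$ and $b_0$, and let $k$ vary in an interval $I$ on which the set $\{\kappa_m\}$ is fixed. A linear combination of the $a_{mn}$ has the form

$$
F(k)=\sum_{m=0}^M\int_{\tau_m(k)}^{\tau_{m+1}(k)}h_m(k+b\cos\tau)\,d\tau,\qquad h_m(\kappa)=\sum_{l=0}^{L-1}c_{ml}\,E'(\kappa+l).
$$

This function is analytic on $I$, and there are countably many integer combinations. It is thus enough to show that $F\equiv0$ forces all $c_{ml}=0$. We rearrange $F$ as

$$
F(k)=\int_0^\pi h_M(k+b\cos\tau)\,d\tau+\sum_{m=1}^M\int_0^{\tau_m(k)}(h_{m-1}-h_m)(k+b\cos\tau)\,d\tau . \tag{13}
$$

The first term is analytic for all real $k$. The $m$th term of the sum is analytic for $|\kappa_m-k|<b$, because $\tau_m=\arccos[(\kappa_m-k)/b]$.

Continue the identity $F=0$ toward smaller $k$. The first possible singularity is at $k=\kappa_1-b$, and only the term $m=1$ can be singular there. Suppose that $h_0-h_1$ has a zero of finite order $r\ge0$ at $\kappa_1$. That term is then asymptotic to a nonzero multiple of $(k+b-\kappa_1)^{r+1/2}$, which no analytic function can cancel. Hence $h_0\equiv h_1$, and the term drops out. Repeating the argument at $\kappa_2-b,\dots,\kappa_M-b$, we find that all the $h_m$ coincide and that the first term of Eq. (13) vanishes identically. Its Fourier coefficients give, for every $m$ and every $r\ge1$,

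$$
\hat E_r\;J_0(2\pi rb/L)\sum_l c_{ml}\,e^{2\pi irl/L}=0 . \tag{14}
$$

The large zeros of $J_0$ are $(n-\frac14)\pi+\delta_n$, with $\delta_n>0$ and $\delta_n\to0$ [16]. No infinite arithmetic progression can consist of such zeros. Indeed, its step would have to be a multiple of $\pi$, and $\delta_n$ would then be constant along it. Every residue class modulo $L$ therefore contains an $r\ge1$ with $J_0(2\pi rb/L)\ne0$. By Eqs. (12) and (14), the discrete Fourier transform of $c_{ml}$ vanishes. This completes the proof of (C).

We turn to the statistics of the network. All the estimates that follow are uniform in $k$. For (A), take any sequence with $g,L\to\infty$ and $b$ in the stated range. Call a gap $j\le N$ closed if $b<b_j$, and open otherwise. Passing to a subsequence, we may assume that this classification does not change. Gap $N$ is closed.

For a closed gap, $v_m\le b\le(1-\delta)b_j$. Equations (6) and (7) then give $p_{mj}\le g^{-1-\delta/2}$ for large $L$. Since $M\le4b+1$,

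$$
\Sigma\equiv\sum_{j\ \rm closed}\ \sum_m p_{mj}\le Cg^{-\delta/2}\to0 . \tag{15}
$$

For an open gap, $(1+\delta)b_j\le b\le b_N$. Choose $\nu>0$ so small that $v_m\ge b\,(1+\delta/2)/(1+\delta)$ whenever $|\kappa_m-k|\le\nu b$. On this run of about $4\nu b$ consecutive crossings, $g^{-1+\delta/4}\le p_{mj}\le1/2$. Thus, on the run,

$$
p_{mj}(1-p_{mj})\ge\xi\equiv\tfrac12\,g^{-1+\delta/4},\qquad b\,\xi\to\infty . \tag{16}
$$

Let us first remove the closed gaps. A tilde will denote the network with the same phases and with $p_{mj}=0$ at every closed gap. Averaging $\tilde y_i^\dagger y_i$ over one $D$ at a time, from the inside out, discards the off-diagonal elements at each step. The vector of diagonal elements starts as $(1,\dots,1)$. At each step it is multiplied by the transpose of the entrywise product of $\tilde S_m$ and $S_m$.

This entrywise product is nonnegative, and its column sums are either $1$ or $\sqrt{1-p_{mj}}$ with $j$ closed. The averaged diagonal elements are therefore at least $1-\Sigma$. For each basis vector $\mathbf e_n$,

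$$
\big\langle\|(y_i-\tilde y_i)\,\mathbf e_n\|^2\big\rangle\le2\Sigma , \tag{17}
$$

independently of $L$. The same bound holds for the transposes. The matrices $\tilde y_i$ commute with $P_N$, so we may replace $u$ by $\tilde u$ in each trace, with an error tending to zero in probability.

On the first $N$ coordinates, $\tilde u=\tilde y_1(y^Ty)\tilde y_1^{-1}$, where $y=\tilde y_2\tilde y_1$ belongs to $G=U(N_1)\times U(N_2)\times\cdots$. To obtain (A) for the network, we need only show that the law of $y$ tends to the Haar measure of $G$. We use the Fourier method for products of random group elements [17]. By the Peter-Weyl theorem, it suffices that $\langle\rho(y)\rangle\to0$ for every nontrivial irreducible unitary representation $\rho$ of $G$. Let $Q$ project on the vectors fixed by all diagonal matrices. Averaging over the phases gives

$$
\langle\rho(y)\rangle=Q\,A_M\cdots A_1,\qquad A_m=Q\,\rho(\tilde S_m)\,Q . \tag{18}
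$$

Let $SU(2)_j$ act on the pair $(j,j+1)$, for each open gap $j$. The groups that occur in a given $\tilde S_m$ commute with each other, and their Casimir operators commute with $Q$. A vector in the range of $Q$ has zero weight for each of them. The matrix (7) is a spin rotation through an angle $\vartheta$ with $\cos\vartheta=1-2p_{mj}$. On the component with spins $\ell_j$, the operator $A_m$ is therefore multiplication by $\prod_j\mathcal P_{\ell_j}(1-2p_{mj})$, where $\mathcal P_\ell$ is the Legendre polynomial. For $\ell\ge1$, Laplace's integral gives

$$
|\mathcal P_\ell(\cos\vartheta)|\le\frac1\pi\int_0^\pi\big(1-\sin^2\vartheta\,\sin^2\phi\big)^{1/2}d\phi\le1-\tfrac14\sin^2\vartheta=1-p_{mj}(1-p_{mj}). \tag{19}
$$

Take two consecutive crossings $m$ and $m+1$ in the run. Let $\Pi_+$ and $\Pi_-$ project on the vectors fixed by the groups occurring at $m$ and at $m+1$, respectively. Within the range of $Q$, the operator $A_m$ is the identity on the range of $\Pi_+$ and has norm at most $1-\xi$ on its complement. The same holds for $A_{m+1}$ and $\Pi_-$. For a unit vector $\psi=Q\psi$, put $\alpha=\|(1-\Pi_+)\psi\|$ and $\alpha'=\|(1-\Pi_-)A_m\psi\|$. Then

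$$
\|A_{m+1}A_m\psi\|^2\le1-\xi\,(\alpha^2+\alpha'^2).
$$

The two crossings have opposite parities, so together they involve all the open gaps. The corresponding groups and the diagonal matrices generate $G$, which fixes no nonzero vector. By compactness, $\|(1-\Pi_+)\psi\|+\|(1-\Pi_-)\psi\|\ge c_\rho>0$. Since $\|\psi-A_m\psi\|\le2\alpha$, we obtain $3\alpha+\alpha'\ge c_\rho$, and therefore

$$
\|A_{m+1}A_m\|^2\le1-c_\rho^2\,\xi/10 . \tag{20}
$$

The run contains a number of disjoint pairs proportional to $b$, and the other factors in Eq. (18) are contractions. By Eq. (16), $\langle\rho(y)\rangle\to0$. If there are no open gaps, $y$ is already Haar distributed on the diagonal group. This establishes (A) for the network.

For (B), let $S_m^\circ$ be the matrix $S_m$ with every $p_{mj}$ replaced by 1. Under these matrices an electron stays on one branch $E(\kappa+l)$. If it starts at $\tau=\pi/2$ in a band $n\le N$, then $|q|<N/2$ initially. During either $y_2$ or $y_1^T$ its momentum changes by at most $b\le L/2-N$. It therefore meets only gaps with $j<L-N$.

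By Eq. (6), those with $j>N$ have $p_{mj}=1$ exactly. There are at most $2N$ encounters with gaps $j\le N$. They occur at $|\kappa_m-k|\le N$, where $v_m\ge b/2$ and $1-p_{mj}\le2\Gamma_j/K$. At each encounter, $S_m-S_m^\circ$ has norm at most $[2(1-p_{mj})]^{1/2}$ on the occupied band. A telescoping sum gives

$$
y_2\,\mathbf e_n=\zeta_n\,\mathbf e_{n'}+O(K^{-1/2}),\qquad y_1^T\mathbf e_n=\zeta_n'\,\mathbf e_{n''}+O(K^{-1/2}), \tag{21}
$$

for some bands $n',n''$ and phase factors $\zeta_n,\zeta_n'$, uniformly in large $L$. Applying $y_2^\dagger$ to the first relation and taking the complex conjugate, we find $y_2^T\mathbf e_{n'}=\zeta_n\mathbf e_n+O(K^{-1/2})$. The second relation is treated in the same way. Hence

$$
u\,\mathbf e_n=(\zeta_n\zeta_n')^2\,\mathbf e_n+O(K^{-1/2}),\qquad n\le N . \tag{22}
$$

Each $\zeta_n$ contains its own entry of the rightmost $D$ in $y_2$, which is independent of everything else. The $N$ phases in Eq. (22) are thus independent and uniform. This establishes (B) for the network.

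We can now choose $K$ so that the network satisfies (A) and (B) with tolerance $\eta/2$. For fixed $g$ and $L$, the two ranges of $b$ form a finite union of compact intervals, with one target law on each. If no $\omega_0$ existed, there would be a sequence $\omega\to0$, $b\to b_0$ in one of these intervals along which the distance exceeds $\eta$. This contradicts (C), and the proof is complete.

It is instructive to compare this crystal with one whose low bands cannot be emptied. Take $L=N+1$, with any positive $W_j$, and let $P$ project on all $L$ bands, which are now bounded by the host gap. The proof of (C) is unchanged. For $b\ge(1+\delta)\max_j\Gamma_j\,g/\ln g$, Eq. (16) holds with $\xi=c\min(g^{-1+\delta/4},g/b)$, and $b\,\xi$ still diverges with $g$. Taking $\omega\to0$ and then $g\to\infty$, we obtain COE($L$) statistics however large $b$ is. Each passage scatters less at high field, but the number of passages grows in proportion.

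The return to Poisson statistics in (B) occurs because the electron escapes to a part of the band with no gaps, so that the number of scattering events stays bounded. The same weakening of fast resonance passages underlies estimates of dynamical localization in the phase-modulated pendulum [18].

Our results have definite limits. The gaps scale as $\sqrt\omega$, and we have no explicit estimate of $\omega_0$, so the particular parameters simulated in Ref. [6] are not covered. We make no claim for $(1-\delta)b_N<b<Kg$, or for $b\to\infty$ at fixed $\omega$. The host lattice may be arbitrarily weak, but the proof needs it, since for a parabolic band only two of the functions $E'(\kappa+l)$ are linearly independent. The limit we take is also not the classical one, so the general conjecture of Ref. [2] remains open.

We close with the implications for semiconductor superlattices and shaken optical lattices. The universal statistics found here belong to the lowest minibands, and they appear within any fixed interval of Bloch momenta. Let $\Delta E_j\simeq2\sqrt{g\omega}\,W_j$ be the width of gap $j$, and let $V_j$ be the group velocity of the host band there. Restoring units, Eq. (4) says that this gap ceases to separate independent level sequences when the electric field amplitude reaches

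$$
F_j\simeq\frac{\pi\,(\Delta E_j)^2}{4\,e\hbar\,V_j\,\ln g}. \tag{23}
$$

This is the static Zener field reduced by the factor $\ln g$, which reflects the many tunneling attempts in each optical cycle. A momentum-resolved probe of the dressed bands should therefore see level repulsion spread across the minibands in steps, at fields fixed by the undriven band structure and the laser frequency.

---

[1] M. V. Berry and M. Tabor, Proc. R. Soc. London A **356**, 375 (1977).

[2] O. Bohigas, M.-J. Giannoni, and C. Schmit, Phys. Rev. Lett. **52**, 1 (1984).

[3] F. J. Dyson, J. Math. Phys. **3**, 140 (1962); M. L. Mehta, *Random Matrices*, 3rd ed. (Elsevier, Amsterdam, 2004).

[4] B. Bertini, P. Kos, and T. Prosen, Phys. Rev. Lett. **121**, 264101 (2018); M. Ippoliti, arXiv:2606.30635.

[5] R. Killip and M. Stoiciu, Duke Math. J. **146**, 361 (2009).

[6] H. S. Brandi, B. Koiller, and E. R. Mucciolo, arXiv:cond-mat/9602065.

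[7] M. A. M. de Aguiar, H. S. Brandi, B. Koiller, and E. R. Mucciolo, Eur. Phys. J. B **14**, 329 (2000).

[8] Y. Gefen and D. J. Thouless, Phys. Rev. Lett. **59**, 1752 (1987); G. Blatter and D. A. Browne, Phys. Rev. B **37**, 3856 (1988). Pseudorandom low-frequency behavior in two-band crystals is discussed by M. Rodriguez-Vega and B. Seradjeh, arXiv:1706.05303.

[9] O. Bourget, J. S. Howland, and A. Joye, Commun. Math. Phys. **234**, 191 (2003); A. Joye, arXiv:1105.0097.

[10] M. V. Berry and M. Robnik, J. Phys. A **17**, 2413 (1984).

[11] W. Magnus and S. Winkler, *Hill's Equation* (Interscience, New York, 1966); M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic, New York, 1978), Sec. XIII.16.

[12] T. Kato, J. Phys. Soc. Jpn. **5**, 435 (1950); G. A. Hagedorn, Commun. Math. Phys. **136**, 433 (1991).

[13] L. D. Landau, Phys. Z. Sowjetunion **2**, 46 (1932); C. Zener, Proc. R. Soc. London A **137**, 696 (1932).

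[14] F. Barra and P. Gaspard, J. Stat. Phys. **101**, 283 (2000).

[15] W. Kohn, Phys. Rev. **115**, 809 (1959); L. He and D. Vanderbilt, Phys. Rev. Lett. **86**, 5341 (2001).

[16] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed. (Cambridge University Press, Cambridge, 1944), Sec. 15.53.

[17] Y. Kawada and K. Itô, Proc. Phys.-Math. Soc. Japan **22**, 977 (1940).

[18] R. Graham, M. Schlautmann, and P. Zoller, Phys. Rev. A **45**, R19 (1992).
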